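\documentclass[10pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand\C{{\mathbb C}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\F{{\mathrm F}}
\newcommand\HH{{\mathrm H}}
\newcommand\X{{\mathfrak X}}
\newcommand\cC{{\mathcal C}}
\newcommand\cP{{\mathcal P}}
\newcommand\fraka{{\mathfrak a}}
\newcommand\frakb{{\mathfrak b}}
\newcommand\ti{\vartheta}
\newcommand\Ti{\Theta}
\newcommand\al{\alpha}
\newcommand\la{\lambda}
\newcommand\s{\sigma}
\newcommand\om{\varpi}
\newcommand\ula{{\underline{\lambda}}}
\newcommand\ssm{\smallsetminus}
\newcommand\ov{\overline}
\newcommand\wh{\widehat}
\newcommand\wt{\widetilde}

\begin{document}

\title[A short proof of the Giambelli formula for classical $G/P$]
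{A short proof of the Giambelli formula for classical $G/P$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Tamvakis' Giambelli and degeneracy locus
formulas for the partial flag varieties of the classical groups. An
equivariant Schubert class is viewed as a function of two points in a
Weyl group orbit, and the formulas come from sliding a block of zeros
through the coordinates of these points. The proof uses neither Schubert
polynomials nor Stanley symmetric functions. It does not assume the
Giambelli formulas for isotropic Grassmannians, which we obtain from a
residue computation.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Giambelli's determinant writes each Schubert class on a Grassmannian in
terms of the Chern classes of the quotient bundle. Pragacz \cite{P} found
its analogue for maximal isotropic Grassmannians. Buch, Kresch, and
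Tamvakis \cite{BKT2, BKT3} treated the remaining isotropic Grassmannians,
where the answer is a {\em theta} or an {\em eta polynomial}. For partial
flag varieties, the problem was solved in type A by Buch, Kresch, Tamvakis,
and Yong \cite{BKTY}, and in the other classical types by Tamvakis
\cite{T1}. These last formulas hold in families, and so compute the classes
of Fulton's degeneracy loci \cite{Fu}.

Here is the symplectic form of the theorem of \cite{T1}; the notation is
explained in \S \ref{prelims}--\S \ref{loci}. Let $E$ be a symplectic
vector bundle of rank $2n$ with a complete isotropic flag $F_\bullet$, and
let $E_1\subset\cdots\subset E_p$ be the tautological flag on a bundle of
partial isotropic flags in $E$. If the descents of $w^{-1}$ are among
$0=b_1<\cdots<b_q$, then the universal Schubert variety $\X_w$ has class
\begin{equation}
\label{main}
[\X_w]=\sum_{\ula} f^w_{\ula}\,
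s_{\la^1}(F_{n+b_{q-1}}-F_{n+b_q})\cdots
\Ti_{\la^q}(E-E_p-F_n)\cdots s_{\la^{p+q-1}}(E_2-E_1).
\end{equation}
The integer $f^w_\ula$ counts tuples of leaves in the transition trees of
the factors in certain reduced factorizations of $w$. Over a point,
(\ref{main}) is the Giambelli formula for $\mathrm{Sp}_{2n}/P$.

The original proof passes through the Schubert polynomials of Billey and
Haiman \cite{BH} and of Ikeda, Mihalcea, and Naruse \cite{IMN}. It needs
their nilCoxeter construction, Stanley functions of types A and C together
with a mixed version, the theorem that these polynomials represent Schubert
classes, Billey's transition theory \cite{B1}, and the main results of
\cite{BKT2, BKT3}. Several of these ingredients have since been simplified.
The link with geometry was reproved in \cite{T2}, and the Grassmannian
formulas in \cite{IM, TW, T4, AF}. A second proof of the whole theorem
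appears in \cite{T3}. It keeps the Schubert polynomials and Stanley
functions, and reaches the Grassmannian case by applying divided
differences to a Pfaffian formula for the longest element.

The proof below works with the Schubert classes themselves. An equivariant
Schubert class is a polynomial function $\s_w(z,y)$ of two vectors in the
same Weyl group orbit, and a chain of vectors leading from $z$ to $y$
expands it as a sum over reduced factorizations of $w$. We pad $z$ and $y$
with many zeros, and take the chain in which these zeros slide past one
block of coordinates at a time. Each link of the chain gives one factor of
(\ref{main}), because the zeros kill the lower term of the transition
equation. This leaves the Grassmannian classes. A raising operator
expression is a contour integral, and a look at its poles shows that it has
the values at the torus fixed points which characterize a Schubert class.
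We assume only textbook facts about the Bruhat order and about
$\HH^*_T(G/B)$, which are stated in \S \ref{weyl} and \S \ref{classes}.

Most of the tools have a history. The subword formula (\ref{subword}) is due
to Andersen, Jantzen, and Soergel \cite{AJS} and Billey \cite{B2}, after
Kostant and Kumar \cite{KK}. Buch and Rim\'anyi \cite{BR} derived many
properties of type A Schubert polynomials by evaluating them at two
rearrangements of one set of variables. Identities like Lemma
\ref{basic}(a) are studied in \cite{LLS, X}, and Lam, Lee, and Shimozono
\cite{LLS} recover the Billey-Haiman formula from one. The transition
equation and the statistic which makes it terminate come from \cite{LS,
B1}; see also \cite{IMN, Ma}. Our integrand is modeled on the Gysin
computations of Kazarian \cite{Ka} and Anderson and Fulton \cite{AF}, and
related Laurent series and residues occur in \cite{DP, HIMN, Z}.
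Recognizing a Schubert class by its vanishing is a familiar method
\cite{FR, I}. What we add is the chain of \S \ref{splitting} and the direct
evaluation of the theta and eta integrals at the fixed points.

The article is arranged as follows. After the preliminaries of \S
\ref{prelims}, we treat Grassmannian classes in \S \ref{grass} and
transition in \S \ref{transition}, in types A and C together. The splitting
theorem is proved in \S \ref{splitting} and translated into (\ref{main}) in
\S \ref{loci}. The orthogonal groups are the subject of \S \ref{orth}.

\section{Preliminaries}
\label{prelims}

\subsection{Schur and theta polynomials}

For $i<j$, the raising operator $R_{ij}$ adds $1$ to the $i$-th term of an
integer sequence and subtracts $1$ from the $j$-th. Given a power series
$c=1+c_1t+c_2t^2+\cdots$, put $c_\al=\prod_i c_{\al_i}$, with $c_r=0$ for
$r<0$. Monomials in the $R_{ij}$ act on the subscript $\al$. A partition
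$\la$ is {\em $k$-strict} if no part greater than $k$ is repeated. Its
theta polynomial is $\Ti_\la(c)=R^\la c_\la$, where
\begin{equation}
\label{Rla}
R^\la=\prod_{i<j}(1-R_{ij})
\prod_{\substack{i<j\\ \la_i+\la_j>2k+j-i}}(1+R_{ij})^{-1}.
\end{equation}
A monomial which involves an index greater than the length of $\la$ creates
a negative subscript, so it contributes nothing.

For finite lists of variables $Y$ and $Z$ and a partition $\mu$ with
conjugate $\mu'$, the supersymmetric Schur polynomial is
\[
s_\mu(Y/Z)=\det(c_{\mu'_i+j-i})=\prod_{i<j}(1-R_{ij})\,c_{\mu'},
\quad\text{where}\quad
c=\frac{\prod_{y\in Y}(1+yt)}{\prod_{z\in Z}(1+zt)}.
\]
We write $s_\mu(Y)$ or $s_\mu(0/Z)$ if one list is empty. When $Y$ and $Z$
are the Chern roots of bundles $V$ and $V'$, we write $s_\mu(V-V')$. A
theta polynomial of a virtual bundle is evaluated on its Chern polynomial.

\subsection{Weyl groups}
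\label{weyl}

In type A, let $W=S_n$ and $I=\{1,\ldots,n\}$. In type C, let
$I=\{\pm1,\ldots,\pm n\}$ and let $W=W_n$ be the group of permutations $w$
of $I$ with $w_{-i}=-w_i$. Set $S_\infty=\bigcup_n S_n$ and
$W_\infty=\bigcup_n W_n$. The group $W$ acts on the right on $\C^n$ by
$(xw)_i=x_{w_i}$, with the convention $x_{-i}=-x_i$.

For $i<j$ in $I$, let $t_{ij}$ be the reflection which exchanges $i$ and
$j$. Its positive root is the linear form $x_j-x_i$, and in type C we have
$t_{ij}=t_{-j,-i}$. The simple reflections are $s_i=t_{i,i+1}$ for $i\geq
1$ and, in type C, $s_0=t_{-1,1}$. Their roots are denoted $\al_i$. The
{\em inversions} of $w$ are the $\ell(w)$ positive roots $x_b-x_a$ with
$w^{-1}(b)<w^{-1}(a)$.

We call $i$ a {\em descent} of $w$ if $\ell(ws_i)<\ell(w)$. An element is
{\em increasing up to $k$} if all its descents are at least $k$, and {\em
$k$-Grassmannian} if it has no descent other than $k$. A factorization
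$w=u_1\cdots u_r$ is {\em reduced} if the lengths add. For fixed $k$, the
{\em tail} of $v$ is the set $\cP(v)=\{v_{k+1},\ldots,v_n\}$. Among the
elements with a given tail, exactly one is $k$-Grassmannian, and it is the
least in the Bruhat order.

Besides the subword property of the Bruhat order, we use three standard
facts \cite{BB, Pr}.
\begin{itemize}
\item[(B1)] $vt_{ij}>v$ if and only if $v_i<v_j$. In that case, if
$0<i<j$, then $\ell(vt_{ij})=\ell(v)+1$ exactly when no $l$ with $i<l<j$
has $v_i<v_l<v_j$.
\item[(B2)] (Lifting.) If $u$ covers $v$, and $j$ is a descent of $u$ but
not of $v$, then $u=vs_j$.
\item[(B3)] If $v$ and $w$ are $k$-Grassmannian, then $v\geq w$ if and only
if $v_i\leq w_i$ for all $i>k$.
\end{itemize}

\subsection{Schubert classes as functions}
\label{classes}

Let $G$ be a classical group with Weyl group $W$, Borel subgroup $B$, and
maximal torus $T$. By a {\em pair} we mean a point $(z,y)\in\C^n\times\C^n$
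with $y\in zW$. The ring $\HH^*_T(G/B,\Q)$ is generated by Chern roots
$z_1,\ldots,z_n,y_1,\ldots,y_n$, which are specified in \S \ref{loci}.
Restriction to the fixed point $v\in W$ is the substitution $y=zv$, and a
class is determined by its restrictions. A class is therefore the same as a
polynomial function on pairs.

The Schubert classes $\s_w$ are homogeneous of degree $\ell(w)$ and form a
basis over $\Q[z]$. They satisfy $\s_w(z,z)=\delta_{w,1}$ and the divided
difference equations
\begin{equation}
\label{dd}
\s_w(z,ys_i)-\s_w(z,y)=
\begin{cases}
\al_i(y)\,\s_{ws_i}(z,y) & \text{if $i$ is a descent of $w$},\\
0 & \text{otherwise}.
\end{cases}
\end{equation}
These facts go back to \cite{BGG, D, KK}; the book \cite{AFb} is a general
reference.

Join $z$ to $y$ by any path $z=x^0,x^1,\ldots,x^l=y$ with
$x^j=x^{j-1}s_{i_j}$. Induction on $l$ turns (\ref{dd}) into
\begin{equation}
\label{subword}
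\s_w(z,y)=\sum_J\prod_{j\in J}\al_{i_j}(x^{j-1}),
\end{equation}
summed over the subsets $J$ for which $(i_j)_{j\in J}$ is a reduced word
for $w$. If $i_1\cdots i_l$ is a reduced word for $v$, then the forms
$\al_{i_j}(x^{j-1})$ are the inversions of $v$, evaluated at $z$.

\begin{lemma}
\label{basic}
{\em (a)} For $x,y,z$ in one orbit, we have
$\s_w(z,y)=\sum\s_u(z,x)\s_v(x,y)$, summed over the reduced factorizations
$w=uv$.

\smallskip\noindent
{\em (b)} Suppose that $y\in zW'$, where $W'$ is generated by simple
reflections. Then $\s_w(z,y)=0$ unless $w\in W'$. For $w\in W'$ it may be
computed in $W'$, ignoring the coordinates which $W'$ does not move.

\smallskip\noindent
{\em (c)} We have $\s_w(z,ys_i)=\s_w(z,y)$ if $i$ is not a descent of $w$,
and $\s_w(zs_i,y)=\s_w(z,y)$ if $i$ is not a descent of $w^{-1}$.

\smallskip\noindent
{\em (d)} We have $\s_w(z,zv)=0$ unless $v\geq w$, and $\s_w(z,zw)$ is the
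product of the inversions of $w$.

\smallskip\noindent
{\em (e)} A homogeneous class of degree $d$ is determined by its values at
$y=zv$ for $\ell(v)\leq d$.

\smallskip\noindent
{\em (f) (Chevalley's formula.)} For $1\leq r\leq n$, we have
\[
(y_r-z_{v_r})\,\s_v=\sum_{j>r}\s_{vt_{rj}}-\sum_{i<r}\s_{vt_{ir}},
\]
where $i,j\in I$ and only terms of degree $\ell(v)+1$ are included.
\end{lemma}
\begin{proof}
Parts (a)--(d) are read off from (\ref{subword}). Use, respectively, a path
through $x$, a path with steps in $W'$, a path which ends or begins with
$s_i$, and a reduced word for $v$. For (e), expand a nonzero class of
degree $d$ in the Schubert basis, and let $v$ be a shortest element which
occurs. Then $\ell(v)\leq d$, and the class is nonzero at $y=zv$ by (d).

For (f), compare the two sides at $y=zu$ with $\ell(u)\leq\ell(v)+1$. Both
vanish unless $u=vt_{ab}$ covers $v$. In that case exactly one subword of a
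reduced word for $u$ is a reduced word for $v$, and
$\s_u=(z_{v_b}-z_{v_a})\s_v$ at $y=zu$. Finally, $z_{u_r}-z_{v_r}$ is $1$,
$-1$, or $0$ times $z_{v_b}-z_{v_a}$, according as $t_{ab}$ is some
$t_{rj}$, is some $t_{ir}$, or fixes $r$.
\end{proof}

\section{Grassmannian Schubert classes}
\label{grass}

\subsection{Shapes}

Let $w\in W$ be $k$-Grassmannian. Put $m=n-k$ and $\tau_j=w_{k+j}$, so that
$\cP(w)=\{\tau_1<\cdots<\tau_m\}$, and define
\begin{equation}
\label{shape}
\la_j=\begin{cases}
k+|\tau_j| & \text{if $\tau_j<0$},\\
\#\{1\leq i\leq k \,:\, w_i>\tau_j\} & \text{if $\tau_j>0$}.
\end{cases}
\end{equation}
In type C, the {\em shape} of $w$ is the $k$-strict partition $\la$. In
type A, the shape is the conjugate partition $\la'=(w_k-k,\ldots,w_1-1)$.
Let
\begin{align*}
\cC&=\{(i,j) \,:\, i<j \text{ and } \tau_i+\tau_j<0\},\\
D_j&=\{b\in I \,:\, b>\tau_j\}\ssm
\{-\tau_1,\ldots,-\tau_{j-1},\tau_{j+1},\ldots,\tau_m\}.
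\end{align*}
The inversions of $w$ are the roots $x_b-x_a$ with $a<b$, $a\in\cP(w)$, and
$b\notin\cP(w)$. This list names $-x_{\tau_i}-x_{\tau_j}$ twice for each
$(i,j)\in\cC$, and has no other repetitions. Hence
\begin{equation}
\label{diag}
\s_w(z,zw)=\prod_{j=1}^m\prod_{b\in D_j}(z_b-z_{\tau_j}).
\end{equation}
The following bookkeeping is known (compare \cite[\S 4]{BKT1}).

\begin{lemma}
\label{dict}
We have $\la_j=\#D_j$. For $i<j$, the pair $(i,j)$ lies in $\cC$ if and
only if $\la_i+\la_j>2k+j-i$.
\end{lemma}
\begin{proof}
If $\tau_j<0$, then $\#D_j=(n+|\tau_j|-1)-(m-1)=\la_j$. If $\tau_j>0$, then
$D_j$ consists of those $w_1,\ldots,w_k$ which exceed $\tau_j$. The second
claim is clear when $\tau_i$ and $\tau_j$ have the same sign. Suppose that
$\tau_i=-a<0<b=\tau_j$, and let $\rho=\#\{l:\tau_l<-b\}$. Then
$\la_j=(n-b)-(m-j)-\rho$, so
\[
\la_i+\la_j-(2k+j-i)=(a-b)-(\rho-i).
\]
If $a>b$, then $\rho-i$ counts the $\tau_l$ in the interval $(-a,-b)$, so
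it is less than $a-b$. If $a<b$, then $i-\rho$ counts the $\tau_l$ in
$(-b,-a]$, so it is at most $b-a$.
\end{proof}

\subsection{A residue computation}

The next formula is that of Kempf and Laksov \cite{KL} in type A. In type C
it is the equivariant form \cite{IM, TW, AF} of the main theorem of
\cite{BKT2}. Note that in type A the second product in (\ref{Rla}) is
empty.

\begin{prop}
\label{grassprop}
Let $\ti^j=\prod_{b>\tau_j}(1+z_bt)\big/\prod_{i>k}(1+y_it)$, where $b$
runs through $I$. Then
\[
\s_w(z,y)=R^\la\,\ti^1_{\la_1}\cdots\ti^m_{\la_m}.
\]
\end{prop}
\begin{proof}
Introduce variables $\xi_1,\ldots,\xi_m$, and set
\begin{equation}
\label{phi}
\varphi_j=
\frac{\prod_{b>\tau_j}(\xi_j+z_b)\ \prod_{i<j}(\xi_j-\xi_i)}
{\prod_{i>k}(\xi_j+y_i)\ \prod_{i:(i,j)\in\cC}(\xi_j+\xi_i)}.
\end{equation}
Let $\Psi(z,y)$ be $(2\pi\sqrt{-1})^{-m}$ times the integral of
$\varphi_1\cdots\varphi_m\,d\xi_1\cdots d\xi_m$ over circles with
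$\max|y_i|<|\xi_1|<\cdots<|\xi_m|$. The degree of $\varphi_j$ is
$\#D_j-1=\la_j-1$, so
\begin{equation}
\label{laurent}
\varphi_j=\xi_j^{\la_j-1}\,\ti^j(1/\xi_j)\prod_{i<j}(1-\xi_i/\xi_j)
\prod_{i:(i,j)\in\cC}(1+\xi_i/\xi_j)^{-1}.
\end{equation}
The integral extracts the coefficient of $(\xi_1\cdots\xi_m)^{-1}$, and
multiplication by $\xi_i/\xi_j$ acts on this coefficient as $R_{ij}$. By
Lemma \ref{dict}, $\Psi$ is the right hand side of the proposition. It is a
homogeneous polynomial of degree $|\la|=\ell(w)$.

Now put $y=zv$ with $z$ generic, and integrate over $\xi_1,\xi_2,\ldots$ in
turn. We claim that residues arise only at $\xi_j=-z_{\gamma_j}$, where
$\gamma_1,\ldots,\gamma_m$ are distinct elements of $\cP(v)$ with
$\gamma_j\leq\tau_j$. Suppose that $\xi_1,\ldots,\xi_{j-1}$ have been given
such values. The factors $\varphi_l$ with $l>j$ are holomorphic in $\xi_j$
inside its circle, and
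\begin{equation}
\label{poles}
\varphi_j=\frac{\prod_{b>\tau_j}(\xi_j+z_b)}
{\prod_{a\in\cP(v)\ssm\{\gamma_1,\ldots,\gamma_{j-1}\}}(\xi_j+z_a)\
\prod_{i:(i,j)\in\cC}(\xi_j+z_{-\gamma_i})}.
\end{equation}
The subscripts in the denominator are distinct, since $\cP(v)$ contains no
two opposite elements. Those greater than $\tau_j$ cancel against the
numerator. This includes each $-\gamma_i$, because
$-\gamma_i\geq-\tau_i>\tau_j$. The poles which remain are simple and are as
claimed.

It follows that $\Psi(z,zv)=0$ unless the $j$-th smallest element of
$\cP(v)$ is at most $\tau_j$ for every $j$. By (B3), this condition implies
$v\geq w$. When $v=w$, the only choice is $\gamma_j=\tau_j$ for all $j$,
and the residue of (\ref{poles}) is $\prod_{b\in D_j}(z_b-z_{\tau_j})$.
Thus $\Psi(z,zw)$ is the product (\ref{diag}), and $\Psi=\s_w$ by Lemma
\ref{basic}(d),(e).
\end{proof}

\section{Transition for Schubert classes}
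\label{transition}

\subsection{Transition trees}

Let $w\in W_\infty$ be increasing up to $k$ but not $k$-Grassmannian. Let
$r>k$ be its last descent, let $s$ be the largest index with $w_s<w_r$, and
put $v=wt_{rs}$. The {\em children} of $w$ are the elements of
\[
\Phi(w)=\{vt_{ir} \,:\, i<r \text{ and } \ell(vt_{ir})=\ell(w)\},
\]
where $i$ runs through the nonzero integers. A $k$-Grassmannian element has
no children. This rule generates the {\em $k$-transition tree} $T^k(w)$ of
\cite{T1}, where $t_{-i,r}$ is written $\ov{t}_{ir}$. Let $e^w_\la$ be the
number of its leaves which are $k$-Grassmannian of shape $\la$.

In type A, we regard $\om\in S_\infty$ as a permutation of $\Z$. We use the
same rule with $i$ running through all integers less than $r$, and stop at
permutations with at most one descent. The result is the
Lascoux-Sch\"utzenberger tree $T(\om)$; allowing $i\leq 0$ takes the place
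of their passage from $\om$ to $1\times\om$. Let $c^\om_\mu$ be the number
of its Grassmannian leaves of shape $\mu$. Translating $\Z$ changes neither
shapes nor these numbers.

\begin{lemma}
\label{tree}
Both trees are finite, and every node of $T^k(w)$ is increasing up to $k$.
In any rank large enough to contain $w$ and $\Phi(w)$, we have
\begin{equation}
\label{trans}
\s_w=(y_r-z_{v_r})\,\s_v+\sum_{u\in\Phi(w)}\s_u.
\end{equation}
\end{lemma}
\begin{proof}
We have $v_{r+1}<v_{r+2}<\cdots$, and $v_s$ is the first of these entries
to exceed $v_r$. By (B1), $w$ is the only $vt_{rj}$ with $j>r$ which covers
$v$. So (\ref{trans}) is Chevalley's formula.

For the rest, take $k=0$ in type A. Let $u=vt_{ir}$ be a child of $w$. If
$j<k$ or $j>r$, then $j$ is not a descent of $v$, and $s_j\neq t_{ir}$
because $s_j$ fixes $r$. By (B2), the descents of $u$ lie between $k$ and
$r$. Moreover $u_r=v_i<v_r<w_r$. Hence $(r,w_r)$ decreases
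lexicographically along each branch. A simple reflection changes absolute
values by at most $1$, so $|u_r|\leq r+\ell(w)$. This bounds the length of
the branches. It also bounds the number of children, since $u_r$ determines
$i$.
\end{proof}

\subsection{Pairs with many zeros}

Write $0^N$ for a string of $N$ zeros and $*$ for an unspecified string.
Given $k$ and a pair $(z,y)$, set
\begin{equation}
\label{theta}
\ti=\prod_{i\geq 1}(1+z_it)\Big/\prod_{i>k}(1+y_it).
\end{equation}

\begin{prop}
\label{zeros}
{\em (a)} Let $w\in W_\infty$ be increasing up to $k$. If $N$ is large,
then for every type {\em C} pair with $z=(0^N,*)$ and
$y=(y_1,\ldots,y_k,0^N,*)$, we have
\[
\s_w(z,y)=\sum_\la e^w_\la\,\Ti_\la(\ti).
\]
{\em (b)} Let $\om\in S_\infty$ be increasing up to $d$, with $\om^{-1}$
increasing up to $d'$. If $N$ is large, then for every type {\em A} pair
with $z=(Z,0^N,*)$ and $y=(Y,0^N,*)$, where $Y\in\C^d$ and $Z\in\C^{d'}$,
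we have
\[
\s_\om(z,y)=\sum_\mu c^\om_\mu\,s_\mu(Y/Z).
\]
\end{prop}
\begin{proof}
(a) Take $N$ so that $T^k(w)$ lies in $W_N$. At each node which is not
$k$-Grassmannian we have $y_r=z_{v_r}=0$. By (\ref{trans}), $\s_w(z,y)$ is
the sum of the $\s_u(z,y)$ over the $k$-Grassmannian leaves $u$. For such a
leaf, $\la_j>0$ implies $|\tau_j|\leq N$, and hence $\ti^j=\ti$.
Proposition \ref{grassprop} gives $\s_u(z,y)=\Ti_\la(\ti)$.

(b) Take $N$ so that the nodes of $T(\om)$ move only integers in
$K=(d+d'-N,N]$. By Lemma \ref{basic}(b), we may prefix $N$ zeros to both
vectors, in positions $1-N,\ldots,0$. By Lemma \ref{basic}(c), we may then
move $Z$ and $Y$ to the front, so that $z=(Z,0^{2N},*)$ and
$y=(Y,0^{2N},*)$. Both vectors now vanish on $K$, and (\ref{trans}) reduces
us to the Grassmannian leaves. For a leaf with descent $k$ we have
\[
\ti^j=\prod_{i\leq k}(1+y_it)\Big/\prod_{b\leq\tau_j}(1+z_bt),
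\]
since $y$ is a rearrangement of $z$. If $\la_j>0$, then $k$ and $\tau_j$
lie in $K$, so these products may be taken over $Y$ and $Z$, respectively.
By Proposition \ref{grassprop}, the leaf contributes $s_{\la'}(Y/Z)$.
\end{proof}

\section{Splitting type C Schubert classes}
\label{splitting}

Fix sequences $\fraka: 0\leq a_1<\cdots<a_p<n$ and
$\frakb: 0=b_1<\cdots<b_q<n$. Let $w\in W_n$ have its descents in $\fraka$,
and suppose that $w^{-1}$ has its descents in $\frakb$. A reduced
factorization $w=u_1\cdots u_{p+q-1}$ is {\em compatible} with
$\fraka,\frakb$ if
\begin{itemize}
\item for $j<q$, the factor $u_j$ lies in $S_n$ and fixes
$1,\ldots,b_{q-j}$;
\item for $j>q$, the factor $u_j$ lies in $S_n$ and fixes
$1,\ldots,a_{j-q}$.
\end{itemize}
If $j\geq q$ and $i<a_{j-q+1}$, then $s_i$ commutes with all the factors
after $u_j$, so a descent of $u_j$ at $i$ would be a descent of $w$. The
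same reasoning applies to $w^{-1}$. We deduce that
\begin{equation}
\label{desc}
\begin{split}
&\text{$u_q$ is increasing up to $a_1$,}\\
&\text{$u_{q+i-1}$ has no descent strictly between $a_{i-1}$ and $a_i$,
for $2\leq i\leq p$,}\\
&\text{$u_{q-i+1}^{-1}$ has no descent strictly between $b_{i-1}$ and
$b_i$, for $2\leq i\leq q$.}
\end{split}
\end{equation}

Put $k=a_1$. For a sequence of partitions
$\ula=(\la^1,\ldots,\la^{p+q-1})$ with $\la^q$ $k$-strict, define
\[
f^w_\ula=\sum c^{u_1}_{\la^1}\cdots c^{u_{q-1}}_{\la^{q-1}}\,
e^{u_q}_{\la^q}\,c^{u_{q+1}}_{\la^{q+1}}\cdots
c^{u_{p+q-1}}_{\la^{p+q-1}},
\]
summed over the compatible factorizations. For $i\geq 2$, let
$Y_i=(y_{a_{i-1}+1},\ldots,y_{a_i})$ and
$Z_i=(z_{b_{i-1}+1},\ldots,z_{b_i})$, and let $\ti$ be the series
(\ref{theta}).

\begin{thm}
\label{split}
We have
\[
\s_w=\sum_\ula f^w_\ula\,s_{\la^1}(0/Z_q)\cdots s_{\la^{q-1}}(0/Z_2)\,
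\Ti_{\la^q}(\ti)\,s_{\la^{q+1}}(Y_2)\cdots s_{\la^{p+q-1}}(Y_p).
\]
\end{thm}
\begin{proof}
Choose $N$ large, and for $x\in\C^n$ write
\[
x[a]=(x_1,\ldots,x_a,0^N,x_{a+1},\ldots,x_n).
\]
For any pair $(z,y)$, Lemma \ref{basic}(b),(c) gives
\[
\s_w(z,y)=\s_w(z[n],y[n])=\s_w(z[b_q],y[a_p]).
\]
Apply Lemma \ref{basic}(a) along the chain
\[
z[b_q],\ \ldots,\ z[b_2],\ z[b_1],\ y[a_1],\ y[a_2],\ \ldots,\ y[a_p].
\]
We obtain a sum over the reduced factorizations $w=u_1\cdots u_{p+q-1}$, in
which $\s_{u_j}$ is evaluated on the $j$-th link. For $a<a'$, the vectors
$x[a]$ and $x[a']$ differ by a permutation of the positions after $a$. By
Lemma \ref{basic}(b), only compatible factorizations contribute, and on
such a link we may delete the first $a$ coordinates and compute in type A.

The links on the left then become $((Z_i,0^N,*),(0^N,*))$, and those on the
right become $((0^N,*),(Y_i,0^N,*))$. The middle link is
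$((0^N,*),(y_1,\ldots,y_k,0^N,*))$, and inserting zeros has not changed its
series $\ti$. By (\ref{desc}), Proposition \ref{zeros} applies to every
link. One $N$ serves for all of them, since $w$ has finitely many reduced
factorizations. Multiplying the resulting expansions gives the theorem.
\end{proof}

In type A, the same argument with Proposition \ref{zeros}(b) on the middle
link proves the splitting formula of \cite{BKTY}.

\begin{example}
Let $w=231=s_1s_2$, $\fraka=(1,2)$, and $\frakb=(0,1)$. The compatible
factorizations are $(1,s_1s_2,1)$, $(1,s_1,s_2)$, $(s_1,s_2,1)$,
$(s_1,1,s_2)$, and $(s_1s_2,1,1)$. In this order they give
$\s_w=\ti_2+\ti_1y_2-z_1\ti_1-z_1y_2+z_1^2$. This is the coefficient of
$t^2$ in $\ti\cdot(1+y_2t)/(1+z_1t)$, in agreement with Proposition
\ref{grassprop} for $k=2$.
\end{example}

\section{Symplectic degeneracy loci and Giambelli formulas}
\label{loci}

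Let $E$ be a symplectic vector bundle of rank $2n$ on a variety $M$, and
let $F_\bullet$ be a complete flag of subbundles with
$F_{n+i}=F_{n-i}^\perp$. Denote by $\F^\fraka(E)\to M$ the bundle of
isotropic flags $E_1\subset\cdots\subset E_p$ in which $E_r$ has rank
$n-a_{p+1-r}$. For $w\in W_n$ with descents in $\fraka$, the universal
Schubert variety $\X_w\subset\F^\fraka(E)$ is defined by the conditions
\[
\dim(E_r\cap F_s)\geq\#\{i>a_{p+1-r} \,:\, \wh{w}_i\leq s\}
\quad\text{for all $r,s$},
\]
where $\wh{w}_i=n+w_i$ if $w_i>0$ and $\wh{w}_i=n+1+w_i$ if $w_i<0$.

\begin{thm}[{\cite[Thm.\ 3]{T1}}]
\label{locithm}
If the descents of $w$ lie in $\fraka$ and those of $w^{-1}$ lie in
$\frakb$, then {\em (\ref{main})} holds in $\HH^*(\F^\fraka(E),\Z)$.
\end{thm}
\begin{proof}
Pullback to the bundle $\F(E)$ of complete isotropic flags $V_\bullet$ is
injective, so we may work there. This is a bundle with fiber $G/B$, whose
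structure group is reduced to a Borel subgroup by $F_\bullet$. As usual
\cite{Gr, AFb}, its classifying map induces a ring homomorphism
$\HH^*_T(G/B,\Z)\to\HH^*(\F(E),\Z)$ with
\[
\s_w\mapsto[\X_w],\qquad y_i\mapsto c_1(V_{n+1-i}/V_{n-i}),\qquad
z_i\mapsto -c_1(F_{n+1-i}/F_{n-i}).
\]
The identity of Theorem \ref{split} has integer coefficients, so it holds
in the torsion free ring $\HH^*_T(G/B,\Z)$. The homomorphism sends $Y_i$ to
the Chern roots of $E_{p+2-i}/E_{p+1-i}$, sends $Z_i$ to those of
$F_{n+b_i}/F_{n+b_{i-1}}$, and sends $\ti$ to the Chern polynomial of
$E/F_n-E_p$. The image of the identity is (\ref{main}).
\end{proof}

\begin{cor}[{\cite[Cor.\ 2]{T1}}]
Let $M$ be a point, and set $E'_j=E/E_{p+1-j}$. For every $w\in W_n$ with
descents in $\fraka$, we have
\[
[\X_w]=\sum_\ula e^w_\ula\,\Ti_{\la^1}(E'_1)\,s_{\la^2}(E'_2-E'_1)\cdots
s_{\la^p}(E'_p-E'_{p-1}).
\]
Here $e^w_\ula=\sum e^{u_1}_{\la^1}c^{u_2}_{\la^2}\cdots c^{u_p}_{\la^p}$,
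summed over the reduced factorizations $w=u_1\cdots u_p$ in which $u_j$
lies in $S_n$ and fixes $1,\ldots,a_{j-1}$ for each $j>1$.
\end{cor}
\begin{proof}
Take $\frakb=(0,1,\ldots,n-1)$. The bundles $F_i$ are trivial, so only the
terms of (\ref{main}) in which the first $q-1$ factors of $w$ are trivial
survive.
\end{proof}

\section{The orthogonal groups}
\label{orth}

\subsection{Type B}

The Weyl group is again $W_n$, but $\al_0$ is $x_1$ instead of $2x_1$. In
any reduced word for $w$, the letter $0$ occurs $s(w)$ times, where $s(w)$
is the number of negative entries among $w_1,\ldots,w_n$. By
(\ref{subword}), the type B Schubert class is $2^{-s(w)}$ times the
function computed in Theorem \ref{split}.

\subsection{Type D}

The Weyl group $\wt{W}_n$ consists of the $w\in W_n$ with $s(w)$ even. Its
reflections are the $t_{ij}$ with $i\neq -j$, and $s_0=t_{-1,2}$. As in
\cite{T1}, a descent at $0$ is disregarded when $k=1$, and is allowed for
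$w$ when $a_1=1$. Facts (B1) and (B2) still hold. Lemmas \ref{basic} and
\ref{tree} and their proofs carry over without change, as does the
definition of the $k$-transition tree.

Let $w\in\wt{W}_n$ be $k$-Grassmannian, and let $\ov{w}\in W_n$ be the type
C $k$-Grassmannian element with the same tail. The {\em shape} $\la$ of $w$
is obtained from that of $\ov{w}$ by subtracting $1$ from each part with
$\tau_j<0$. By Lemma \ref{dict}, we have $(i,j)\in\cC$ if and only if
$\la_i+\la_j\geq 2k+j-i$ (this is clear directly when $\tau_i$ and $\tau_j$
have the same sign). Let $\wt{R}^\la$ be the operator (\ref{Rla}) formed
with this weak inequality.

The shape also has a {\em type}. It is $0$ if $k=0$ or $|w_1|=1$. Otherwise
it is $1$ or $2$, according as $w_1$ is positive or negative. Let $h$ be
the number of parts of $\la$ greater than $k$, and put
$\varepsilon=y_1\cdots y_k$. The eta polynomial of \cite{BKT3}, with its
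$\star$ operation written out, is
\[
H_\la=\begin{cases}
2^{-h}\,\wt{R}^\la\ti_\la & \text{if $\la$ has type $0$},\\
2^{-h-1}\bigl(\wt{R}^\la\ti_\la+\varepsilon\,\wh{R}^\la\ti_{\wh\la}\bigr)
& \text{if $\la$ has type $1$},\\
2^{-h-1}\bigl(\wt{R}^\la\ti_\la-\varepsilon\,\wh{R}^\la\ti_{\wh\la}\bigr)
& \text{if $\la$ has type $2$}.
\end{cases}
\]
The hats mean that we omit the part $\la_{h+1}=k$, together with all
factors of $\wt{R}^\la$ which involve the index $h+1$.

\begin{prop}
\label{eta}
Let $w\in\wt{W}_N$ be $k$-Grassmannian of shape $\la$. Then
$\s_w(z,y)=H_\la$ for every type {\em D} pair with $z=(0^N,*)$.
\end{prop}
\begin{proof}
The sign change $\iota$ of the first coordinate interchanges $\al_0$ and
$\al_1$, so (\ref{subword}) gives
$\s_{\iota w\iota}(z\iota,y\iota)=\s_w(z,y)$. When $k>0$, this symmetry
exchanges $1$ and $-1$ in the tail, exchanges types $1$ and $2$, and
negates $\varepsilon$. It fixes $\ti$, because $z_1=0$. We may therefore
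assume that $k=0$ or $1\notin\cP(w)$.

Form the functions (\ref{phi}) for $\ov{w}$. For each $j$ with $\tau_j<0$,
replace $\varphi_j$ by
\begin{equation}
\label{phiD}
\frac{1}{2\xi_j}\Bigl(\varphi_j+(-1)^j\varepsilon
\prod_{\tau_j<b<0}(\xi_j+z_b)\Bigr).
\end{equation}
The resulting integral $\Psi$ is a homogeneous polynomial of degree
$|\la|$. We first show that $\Psi=\s_w$ on all type D pairs.

Such a pair has $y_1\cdots y_n=z_1\cdots z_n$, so the bracket in
(\ref{phiD}) vanishes at $\xi_j=0$. Thus (\ref{phiD}) has the same poles as
$\varphi_j$, with the residues divided by $2\xi_j$, and the computation of
Proposition \ref{grassprop} applies. At $y=zw$ it gives the product
(\ref{diag}) without the long roots $-2z_{\tau_j}$. This is the product of
the type D inversions of $w$. In particular,
$\ell(w)=|\la|=\ell(\ov{w})-s(\ov{w})$ is the number of nonzero letters in
a reduced word for $\ov{w}$.

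Suppose that $\Psi(z,zv)\neq0$ and $\ell(v)\leq\ell(w)$. As before,
$\ov{v}\geq\ov{w}$, where $\ov{v}$ is the type C $k$-Grassmannian element
with tail $\cP(v)$. So a reduced word for $\ov{w}$ is a subword of one for
$\ov{v}$. Counting nonzero letters shows that $v$ is $k$-Grassmannian, that
$\ell(v)=\ell(w)$, and that only zeros were deleted. Hence $\cP(v)$ arises
from $\cP(w)$ by negating some positive entries. Negating $\tau_j$ changes
$\la_j$ from at most $k$ to $k-1+\tau_j$, and leaves the other parts alone.
As the lengths agree, only the entry $1$ can be negated. This is excluded
by our assumption if $k>0$, and by parity if $k=0$. Therefore $v=w$, and
$\Psi=\s_w$ by Lemma \ref{basic}(d),(e).

Now let $z=(0^N,*)$, and let $g$ be the number of negative $\tau_j$. The
factor (\ref{phiD}) becomes
\[
\tfrac12\,\varphi_j/\xi_j+\tfrac12(-1)^j\varepsilon\,\xi_j^{|\tau_j|-2}.
\]
By (\ref{laurent}), choosing the first summand for every $j\leq g$
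contributes $2^{-g}\wt{R}^\la\ti_\la$. The later factors are holomorphic in
$\xi_j$ inside its circle, so the second summand integrates to zero unless
$\tau_j=-1$. If $-1\notin\cP(w)$, then $g=h$ and $\la$ has type $0$, and we
are done. Otherwise $\tau_g=-1$ and $g=h+1$. Integrating the second summand
sets $\xi_g=0$, and contributes
$2^{-g}(-1)^g\varepsilon\,\wh{R}^\la\ti_{\wh\la}$. If $k>0$, then $(-1)^g$
is the sign of $w_1$, as required. If $k=0$, then $g$ is even,
$\varepsilon=1$, and $\la_g=0$, so the two contributions are equal and
their sum is $H_\la$.
\end{proof}

Define $\wt{f}^w_\ula$ in the same way as $f^w_\ula$, with $e^{u_q}_{\la^q}$
replaced by the number of leaves of typed shape $\la^q$ in the type D
transition tree of $u_q$.

\begin{thm}
\label{splitD}
If $w\in\wt{W}_n$ has its descents in $\fraka$ and $w^{-1}$ has its
descents in $\frakb$, then
\[
\s_w=\sum_\ula \wt{f}^w_\ula\,s_{\la^1}(0/Z_q)\cdots s_{\la^{q-1}}(0/Z_2)\,
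H_{\la^q}\,s_{\la^{q+1}}(Y_2)\cdots s_{\la^{p+q-1}}(Y_p).
\]
\end{thm}
\begin{proof}
Using Proposition \ref{eta} at the leaves, we obtain Proposition
\ref{zeros}(a) in type D, with $H_\la$ in place of $\Ti_\la(\ti)$. The
proof of Theorem \ref{split} now applies as written, since the middle link
has the same $\ti$ and $\varepsilon$ as $(z,y)$.
\end{proof}

The homomorphism of \S \ref{loci} turns these identities into the
degeneracy locus and Giambelli formulas of types B and D, with coefficients
in $\Z[\frac12]$ as in \cite{T1}. In type D one uses the component of the
flag bundle on which $\dim(V_n\cap F_n)$ is even, and $\varepsilon$ becomes
the Euler class of $E_p^\perp/E_p$.

\begin{remark}
In \cite[Cors.\ 1 and 3]{T1}, the expansions of Theorems \ref{split} and
\ref{splitD} are stated for the double Schubert polynomials ${\mathfrak
C}_w(X\,;Y,Z)$ and ${\mathfrak D}_w(X\,;Y,Z)$. That form follows from ours.
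By \cite{IMN}, these polynomials become $\s_w(z,y)$ when the series
$\prod_i(1+x_it)/(1-x_it)$ is replaced by $\prod_i(1-y_it)/(1-z_it)$. Take
arbitrary vectors $X,Y,Z$ of the same large even length, and evaluate at
the pair $z=(Z,Y,X)$, $y=(Y,Z,-X)$. The two series coincide there, so we
recover the polynomial identities.
\end{remark}

\end{document}
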